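\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\Hyp}{\mathrm H}

\title{\bfseries A Proof of the Polynomial Hitting Conjecture\\ for $P_5$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with no induced path on five vertices. It is proved that some set of at most $\chi(G)^{3000}$ vertices meets every maximal stable set of $G$. Together with Nguyen's polynomial bound on the chromatic number, this establishes the conjecture of Hajebi, Li and Spirkl that the maximum stable sets of $G$ can be hit by a number of vertices polynomial in $\omega(G)$. The previous bound was super-exponential. In a smallest counterexample, the forbidden path restricts the edges between any two stable sets. Double counting between dense and sparse vertices, followed by a rank argument, then allows part of a large hitting set to be exchanged for a smaller set. As a consequence, we determine all graphs $H$ for which the maximal stable sets of $H$-free graphs have hitting sets bounded in terms of the clique number. In each case the bound is polynomial.
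\end{abstract}

\section{Introduction}

Graphs are finite, simple and have at least one vertex. As usual, $\alpha(G)$, $\omega(G)$ and $\chi(G)$ are the stability, clique and chromatic numbers of $G$. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$, and $P_5$ is the path on five vertices. Let $\eta(G)$ be the least size of a set meeting every \emph{maximum} stable set of $G$. Let $\tau(G)$ be the least size of a set meeting every inclusion-wise \emph{maximal} stable set. Thus $\eta(G)\le\tau(G)$.

Hajebi, Li and Spirkl proved that $\eta$ is bounded by a function of $\omega$ on $P_5$-free graphs \cite{HLS}. Their function is super-exponential, and they asked whether it could be made at least singly exponential. They conjectured much more \cite[Conjecture~1.17]{HLS}: there is a constant $c$ such that $\eta(G)\le\omega(G)^c$ for every $P_5$-free graph $G$. We call this the \emph{Polynomial Hitting Conjecture}, and deduce it from the following theorem.

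\begin{theorem}\label{thm:main}
If $G$ is $P_5$-free, then
\[
 \tau(G)\le\chi(G)^{3000}.
\]
\end{theorem}

The proof is self-contained, and the exponent has not been optimized. Nguyen proved that there is a constant $c_0$ with $\chi(G)\le\omega(G)^{c_0}$ for every $P_5$-free graph $G$ \cite{Nguyen}. Taking $c=3000c_0$ gives the conjecture, with maximal stable sets in place of maximum ones.

\begin{corollary}\label{cor:main}
There is a constant $c$ such that every $P_5$-free graph $G$ satisfies
\[
 \eta(G)\le\tau(G)\le\omega(G)^c.
\]
\end{corollary}

For $\tau$, this is the main case of a complete classification. Write $K_{1,s}+K_1$ for the disjoint union of a star and an isolated vertex.

\begin{theorem}\label{thm:classification}
The following are equivalent for a graph $H$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item On $H$-free graphs, $\tau$ is bounded by a function of $\omega$.
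\item On $H$-free graphs, $\tau$ is bounded by a polynomial in $\omega$.
\item $H$ is an induced subgraph of $P_5$, or of $K_{1,s}+K_1$ for some $s\ge1$.
\end{enumerate}
\end{theorem}

Bounds on $\eta$ generalize perfection, since a graph is perfect exactly when all its induced subgraphs satisfy $\eta\le\omega$. A polynomial bound on a hereditary class also implies the Erd\H os--Hajnal property \cite{HLS}. For $P_5$-free graphs, that property is a theorem of Nguyen, Scott and Seymour \cite{NSS}. A bound on $\chi$ does not in general give a bound on $\eta$, as Alon constructed $8$-colourable graphs with $\eta$ arbitrarily large (see \cite{HLS}). Polynomial bounds on $\eta$ were known when a star or a proper induced subgraph of $P_5$ is excluded \cite{HLS}. Ai, Liu, Xu and Zhou obtained one for graphs without a large induced matching \cite{ALXZ}. Their proof bounds the VC-dimension of the family of maximum stable sets, which is unbounded already for disjoint unions of edges. Cooper and Hollars studied $\tau$ for two classes of $P_5$-free graphs, namely cographs and split graphs \cite{CooperHollars}.

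Our argument shares some features with Frijio's proof of the $\mathcal B$-free graphs conjecture \cite{Frijio}. That proof takes a smallest counterexample, uses the forbidden subgraphs to control the bipartite graph between two stable sets, and then counts edges between dense and sparse vertices. There, Hall's theorem shows that two maximum stable sets differ in few vertices. Here the stable sets are only maximal and may differ greatly, and the control comes from domination and nested neighbourhoods. The cells used below are a variant of the cradles of \cite{HLS}. We also use Gy\'arf\'as's path argument \cite{Gyarfas}, applied to sparse graphs as in \cite{BLT}. Splitting a minimal separator into two parts, each complete to one side, is familiar from colouring $P_5$-free graphs \cite{SSS,Nguyen}, and the way we balance large and small pieces resembles the treatment of substitution in \cite{CPST}.

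Section~\ref{sec:structure} describes a smallest counterexample and defines its light sets. Section~\ref{sec:reduction} shows that every large vertex set either has a large light subset, or has a substantial part that can be exchanged for hitting sets of a few smaller graphs. Section~\ref{sec:exclusion} iterates this exchange and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:classification} is derived in Section~\ref{sec:other}.

\section{Neighbourhood structure of a smallest counterexample}\label{sec:structure}

For a vertex set $A$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, and put $N[A]=A\cup N(A)$. The vertices of $N(A)$ \emph{touch} $A$. Such a vertex is \emph{mixed} on $A$ if it also has a nonneighbour in $A$. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. A set is \emph{connected} if it is nonempty and induces a connected graph. Components are identified with their vertex sets, and $[n]=\{1,\ldots,n\}$.

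A \emph{packing} is a family $\cD$ of pairwise anticomplete connected sets. The \emph{trace} of a vertex outside $\bigcup\cD$ is the set of members of $\cD$ that it touches. The \emph{breadth} of $\cD$ is the largest size of a stable set outside $\bigcup\cD$ whose vertices have nonempty, pairwise disjoint traces.

We start with three lemmas on arbitrary $P_5$-free graphs. The first collects standard observations.

\begin{lemma}\label{lem:basic}
The following hold in every $P_5$-free graph.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item No vertex is mixed on two anticomplete connected sets.
\item The traces of two nonadjacent vertices on a packing are nested or disjoint.
\item Let $D,D'$ be anticomplete connected sets, and let each of $z,z'$ touch both. Suppose that $z$ is mixed on $D$, that $z'$ is mixed on $D'$, and that $z,z'$ have a common neighbour outside $N[D\cup D']$. Then $z$ and $z'$ are distinct and adjacent.
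\end{enumerate}
\end{lemma}

\begin{proof}
A vertex mixed on a connected set is adjacent to exactly one end of some edge of that set. Two anticomplete edges of this kind form an induced $P_5$ with the vertex. This proves (i).

If (ii) fails for $z,z'$, join them by an induced path through a member that both touch. Extend it by a neighbour of $z$ in a member not touched by $z'$, and by a neighbour of $z'$ in a member not touched by $z$. The result is an induced path with at least five vertices.

In (iii), part (i) shows that $z$ is complete to $D'$ and $z'$ is complete to $D$, so $z\ne z'$. Let $v$ be the common neighbour, and choose $u\in D\setminus N(z)$ and $u'\in D'\setminus N(z')$. Unless $z,z'$ are adjacent, $u,z',v,z,u'$ is an induced path.
\end{proof}

By (ii), passing to a subfamily of a packing does not increase its breadth. Applied to a packing of single vertices, (ii) describes the bipartite graph between two stable sets: in each of its components, the neighbourhoods of the vertices on one side form a chain.

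A \emph{cell} of a graph $G$ is a connected set $D\ne V(G)$ such that every vertex of $N(D)$ has a neighbour outside $N[D]$. For a given cell $D$, a vertex $z\in N(D)$ \emph{exposes} $M$ if $M$ is a component of $G[D\setminus N(z)]$. Part (i) of the next lemma is essentially contained in \cite[Lemma~3.1]{HLS}.

\begin{lemma}\label{lem:cell}
Let $D$ be a cell of a $P_5$-free graph, and let $z,z'\in N(D)$ be distinct and nonadjacent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The neighbourhoods of $z$ and $z'$ in any stable subset of $D$ are nested.
\item If $z$ exposes $M$, then $z'$ either exposes $M$ or is complete to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose neighbours $v$ of $z$ and $v'$ of $z'$ outside $N[D]$. An induced path from $z$ to $z'$ through $D$ cannot remain an induced path when both $v$ and $v'$ are added. Hence one of $vz'$, $v'z$, $vv'$ is an edge. In each case there is a connected set $E$, anticomplete to $D$, that both $z$ and $z'$ touch.

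If (i) fails, there are nonadjacent $u,u'\in D$ with $u\in N(z)\setminus N(z')$ and $u'\in N(z')\setminus N(z)$. Adding them to an induced path from $z$ to $z'$ through $E$ gives an induced path with at least five vertices.

For (ii), the connected set $E\cup\{z\}$ is anticomplete to $M$, and $z'$ is mixed on it. By Lemma~\ref{lem:basic}(i), $z'$ is not mixed on $M$. If $z'$ is anticomplete to $M$, it exposes some $M'\supseteq M$. By symmetry $z$ is not mixed on $M'$. Thus $z$ is anticomplete to $M'$, and $M'=M$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $F$ be a $P_5$-free graph whose closed neighbourhoods have size at most $\Delta$, and let $h>0$. One can delete at most $8\Delta|V(F)|/h$ vertices so that every remaining component has at most $h$ vertices.
\end{lemma}

\begin{proof}
First let $F_0$ be a connected $P_5$-free graph on $n$ vertices. We claim that deleting at most four closed neighbourhoods leaves no component with more than $n/2$ vertices. Suppose otherwise, and pick any vertex $v_1$. Given $v_1,\ldots,v_j$ with $j\le4$, let $F_j$ be the component of $F_0-N[\{v_1,\ldots,v_j\}]$ with more than $n/2$ vertices. It is properly contained in $F_{j-1}$, because $F_{j-1}$ meets $N[v_j]$. As $F_{j-1}$ is connected, some $v_{j+1}\in F_{j-1}$ touches $F_j$. This vertex is adjacent to $v_j$ and lies outside $N[\{v_1,\ldots,v_{j-1}\}]$. So $v_1,\ldots,v_5$ is an induced path, a contradiction.

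Apply the claim repeatedly to components of size greater than $h$. For each $j\ge0$, the components so treated whose sizes lie in $(2^jh,2^{j+1}h]$ are pairwise disjoint. There are therefore at most $2|V(F)|/h$ applications, and each deletes at most $4\Delta$ vertices.
\end{proof}

From here to the end of Section~\ref{sec:exclusion}, suppose that $G$ is a counterexample to Theorem~\ref{thm:main} with as few vertices as possible. Put
\[
 V=V(G),\qquad k=\chi(G),\qquad d=3000.
\]
An edgeless graph has $\tau=1$, so $k\ge2$. Extend the colour classes of a $k$-colouring to maximal stable sets $C_1,\ldots,C_k$. These cover $V$ and may overlap. Define
\[
 N_i(v)=N(v)\cap C_i,
 \qquad
 \kappa(M)=|\{i\in[k]:M\cap C_i\ne\varnothing\}|.
\]
Then $N_i(v)\ne\varnothing$ exactly when $v\notin C_i$, and $\chi(G[M])\le\kappa(M)$.

Let $M$ be a nonempty proper subset of $V$. If a maximal stable set $S$ of $G$ avoids $N(M)$, then $S\cap M$ is a maximal stable set of $G[M]$. By the minimality of $G$, there is therefore a set $T(M)\subseteq M$ such that
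\begin{equation}\label{eq:minimal}
 |T(M)|\le\kappa(M)^d,
 \qquad
 T(M)\cup N(M)\text{ meets every maximal stable set of }G.
\end{equation}

For $L,L'\subseteq V$, write $L\to L'$ if every maximal stable set that meets $L$ also meets $L'$. In that case $L$ may be exchanged for $L'$ in any hitting set. This relation is transitive and is preserved by unions. Put
\[
 \mu(L)=\min\{|W|:W\subseteq V,\ L\to W\}.
\]
The function $\mu$ is monotone and subadditive, $\mu(L)\le|L|$, and $\mu(V)=\tau(G)$. Moreover, $L\to L'$ implies $\mu(L)\le\mu(L')$.

A stable set $A\subseteq V\setminus C_i$ is \emph{$i$-separated} if the sets $N_i(a)$, $a\in A$, are pairwise disjoint. A set $K\subseteq V\setminus C_i$ is \emph{$(i,s)$-narrow} if each of its $i$-separated subsets has size at most $s$. For a real number $r\ge2$, a set $L\subseteq V$ is \emph{$r$-light} if there are sets $K_1,\ldots,K_k$ such that $K_i$ is $(i,r^{20})$-narrow and
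\[
 |\{i\in[k]:v\notin K_i\}|\le k/r\qquad\text{for every }v\in L.
\]
Since the sets $C_i$ cover $V$, only the empty set is $r$-light when $r>k$.

The following criterion produces light sets. An \emph{$i$-seed} is either a one-element subset of $C_i$ or an $i$-separated set of size three. Let $\lambda(B)$ be the number of $i\in[k]$ for which $B$ contains an $i$-seed. Note that $\lambda(B)\ge\kappa(B)$.

\begin{proposition}\label{prop:seeds}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $r\ge2$ and $\lambda(B)\le k/r$, then $B$ is $r$-light.
\item No two $i$-seeds are complete to each other. Consequently, pairwise complete sets $B_1,\ldots,B_n$ satisfy $\sum_j\lambda(B_j)\le k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take $K_i=B$ if $B$ contains no $i$-seed, and $K_i=\varnothing$ otherwise. Each $K_i$ is $(i,2)$-narrow.

For (ii), a vertex of $C_i$ is complete to no $i$-seed. It remains to consider an $i$-separated set $\{a_1,a_2,a_3\}$ and vertices $b,b'\notin C_i$ complete to it. Choose $y_j\in N_i(a_j)$. The three edges $a_jy_j$ are pairwise anticomplete. By Lemma~\ref{lem:basic}(i), each of $b,b'$ is adjacent to at least two of $y_1,y_2,y_3$. Hence $N_i(b)\cap N_i(b')\ne\varnothing$, and $b,b'$ are not two vertices of an $i$-separated set.
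\end{proof}

For $\rho\ge4$, let $\Hyp(\rho)$ denote the assertion
\[
 \mu(L)\le r^{-8}k^d\quad\text{whenever $r\ge\rho$ and $L$ is $r$-light.}
\]
It is trivially true for $\rho>k$. We shall reach $\Hyp(4)$ by downward induction.

\section{Reduction to few cells}\label{sec:reduction}

Throughout this section, $t\ge2^{16}$ is an integer for which $\Hyp(\sqrt t)$ holds. By Proposition~\ref{prop:seeds}(i),
\begin{equation}\label{eq:cheap}
 \mu(B)\le n^{-4}k^d\qquad\text{if $n\ge t$ and $\lambda(B)\le k/\sqrt n$.}
\end{equation}

\begin{lemma}\label{lem:extract}
Let $X\subseteq V$ with $|X|\ge t^4$. Then one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $X$ has a $\sqrt t$-light subset of size at least $|X|/2$.
\item There are a set $X^*\subseteq X$ of size at least $|X|/(4\sqrt t)$ and a packing of cells, of breadth at most $t^3$, that covers $X^*$. Each of these cells contains at least one and at most $|X|/t^3$ vertices of $X^*$.
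\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i\in[k]$, and start with $Y_i=\varnothing$. As long as some vertex of $C_i$ has at least $t^{-8}|X|$ neighbours in $X\setminus N(Y_i)$, add it to $Y_i$. At the end $|Y_i|\le t^8$, and every vertex of $C_i$ has fewer than $t^{-8}|X|$ neighbours in $U_i=X\setminus N(Y_i)$. Put
\[
 X_i=\{v\in U_i:|N(v)\cap U_i|<2t^{-4}|X|\},
 \qquad K_i=X\setminus X_i.
\]
We have $X\cap C_i\subseteq X_i$, so $K_i$ is disjoint from $C_i$.

Suppose that $U_i\setminus X_i$ contains an $i$-separated set $A$ of size $t^4$, and choose $y_a\in N_i(a)$ for each $a\in A$. Together the vertices $y_a$ have fewer than $t^{-4}|X|$ neighbours in $U_i$. Let $U'$ consist of the other vertices of $U_i$. Each $a\in A$ has more than $t^{-4}|X|$ neighbours in $U'$. A vertex of $U'$ adjacent to distinct $a,a'\in A$ would be mixed on the anticomplete edges $ay_a$ and $a'y_{a'}$, which is impossible. Double counting gives
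\[
 |X|<\sum_{a\in A}|N(a)\cap U'|\le|U'|\le|X|,
\]
a contradiction. An $i$-separated set also has at most $|Y_i|$ vertices in $N(Y_i)$. Since $t^8+t^4\le t^{10}$, the set $K_i$ is $(i,(\sqrt t)^{20})$-narrow.

If $\sum_i|X_i|\le k|X|/(2\sqrt t)$, then at least half of the vertices of $X$ lie in at most $k/\sqrt t$ of the sets $X_i$, and (i) holds. Otherwise $|X_i|>|X|/(2\sqrt t)$ for some $i$. Apply Lemma~\ref{lem:sparse} to $G[X_i]$ with $\Delta=3t^{-4}|X|$ and $h=|X|/t^3$. It deletes at most $24|X|/t\le|X|/(4\sqrt t)$ vertices. Let $X^*$ be the set that remains.

Choose $R\supseteq X^*$ maximal such that every component of $G[R]$ contains at least one and at most $h$ vertices of $X^*$. These components form a packing, and none equals $V$, since $|X^*|>h$. By maximality, the components touched by any vertex of $N(R)$ together contain more than $h$ vertices of $X^*$. Such a vertex touches at least two components, so every component is a cell. It also follows that the breadth is at most $|X^*|/h\le t^3$.
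\end{proof}

The packing just obtained may have arbitrarily many members. The next lemma removes all but polynomially many.

\begin{lemma}\label{lem:few}
Let $\cD$ be a packing of breadth at most $t^3$. There are $\cD'\subseteq\cD$ and $W\subseteq V$ such that
\[
 |\cD'|\le t^{13},\qquad |W|\le t^{-13}k^d,\qquad
 \bigcup\cD\to W\cup\bigcup\cD'.
\]
\end{lemma}

\begin{proof}
Put $m=t^3$, and start with $\cD'=\cD$ and $W=\varnothing$. Suppose that the last of the three conditions holds, and that $\cD'=\{D_1,\ldots,D_n\}$ with $n>t^{13}$. We show that it can be kept while removing one member of $\cD'$ and adding at most $n^{-2}k^d$ vertices to $W$. This suffices, since $\sum_{n>t^{13}}n^{-2}\le t^{-13}$. Traces are taken on $\cD'$, which has breadth at most $m$, and are regarded as subsets of $[n]$.

A \emph{witness for $j$} is a maximal stable set that avoids $W$, meets $D_j$, and meets no other member of $\cD'$. If $j$ has no witness, then $D_j$ can be removed.

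Let $S$ be a witness for $j$. Call a vertex of $S\setminus\bigcup\cD'$ \emph{principal in $S$} if its trace is nonempty and is maximal among the traces of these vertices. By Lemma~\ref{lem:basic}(ii), the distinct traces of principal vertices are disjoint, so there are at most $m$ of them. They cover $[n]\setminus\{j\}$, because $S$ is maximal. Adding $\{j\}$ if it is uncovered, we obtain a partition $\Pi(S)$ of $[n]$ into at most $m+1$ parts.

The \emph{type} of a vertex consists of its trace and the index of the member on which it is mixed, if there is one. This index is unique by Lemma~\ref{lem:basic}(i). Let $B_\theta$ be the set of vertices of type $\theta$ that are principal in some witness, and let $\nu$ be the number of nonempty sets $B_\theta$.

\medskip\noindent\emph{Claim 1. If every $j\in[n]$ has a witness, then $\nu\ge n/3$.}

Fix a witness for each $j$. If one of its principal vertices touches $D_j$, that vertex is mixed on $D_j$, since the witness meets $D_j$. Its type then determines $j$, so this happens for at most $\nu$ indices. For every other $j$, the indicator vectors in $\mathbb R^n$ satisfy
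\[
 \mathbf 1_{\{j\}}=\mathbf 1_{[n]}-\sum_Q\mathbf 1_Q,
\]
where $Q$ runs over the distinct traces of the principal vertices of the witness. The left-hand sides are linearly independent, and the right-hand sides lie in a space of dimension at most $\nu+1$. Hence $n\le2\nu+1$, and the claim follows.

\medskip\noindent\emph{Claim 2. For each $i\in[k]$, at most $12m^2$ of the sets $B_\theta$ contain an $i$-seed.}

Choose an $i$-seed in each such set. All vertices of a chosen seed have the same trace, which we call the trace of the seed. Any two chosen seeds are disjoint and, by Proposition~\ref{prop:seeds}(ii), have a nonedge between them. Their traces are therefore nested or disjoint. We bound this family of traces in three ways.

First, at most three chosen seeds have a given trace $Q$. If $|Q|\le2$, there are at most three types with this trace. If $|Q|\ge3$, two vertices with trace $Q$ that are mixed on different members are both complete to a third member, and so are adjacent by Lemma~\ref{lem:basic}(iii). At most two of the seeds then have trace $Q$.

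Second, at most $m$ of the traces are minimal. Let $A,A'$ be chosen seeds with disjoint traces $Q,Q'$. Suppose that $z'\in A'$ is adjacent to $z_1\in A$ but not to $z_2\in A$. Take an induced path from $z_2$ to $z_1$ through some $D_j$ with $j\in Q$. Continue it to $z'$, and then to a neighbour of $z'$ in some $D_l$ with $l\in Q'$. This path is induced and has at least five vertices. Hence no vertex of $A'$ is mixed on $A$, and by symmetry no vertex of $A$ is mixed on $A'$. As the two seeds are not complete, they are anticomplete. Taking one seed for each minimal trace, and one vertex from each of these seeds, we get a stable set with pairwise disjoint traces. It has size at most $m$.

Third, a chain $Q_1\subsetneq\cdots\subsetneq Q_\ell$ of these traces has $\ell\le3m+1$. Let $A$ be a chosen seed with trace $Q_1$, and for each $z\in A$ fix a witness $S_z$ in which $z$ is principal. For each $h\ge2$, some $z\in A$ is nonadjacent to a vertex $z'$ with trace $Q_h$. Then $z'$ is mixed on the connected set $\{z\}\cup\bigcup_{j\in Q_1}D_j$. If $y$ is principal in $S_z$ and has trace $Q\ne Q_1$, then $\{y\}\cup\bigcup_{j\in Q}D_j$ is connected and anticomplete to the former set. So $z'$ is not mixed on it, and $Q_h$ contains $Q$ or is disjoint from $Q$. It follows that $Q_h$ is a union of at least two parts of $\Pi(S_z)$. A chain contains at most $m$ such unions for each $z$, and $|A|\le3$.

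Every trace contains a minimal one, and the traces containing a given minimal one form a chain. The number of chosen seeds is thus at most $3m(3m+1)\le12m^2$. This proves Claim~2.

\medskip
Suppose that every $j$ has a witness. Claim~1 gives $\nu>t^{13}/3\ge144m^4$. By Claim~2, some nonempty $B_\theta$ satisfies
\[
 \lambda(B_\theta)\le12m^2k/\nu\le k/\sqrt\nu.
\]
By \eqref{eq:cheap}, we can add at most $\nu^{-4}k^d$ vertices to $W$ so that $B_\theta\to W$. This creates no new witness and destroys every witness with a principal vertex of type $\theta$. Hence $\nu$ decreases. Repeat the step until some $j$ has no witness. The number of vertices added is at most
\[
 \sum_{\nu\ge n/3}\nu^{-4}k^d\le(81n^{-4}+9n^{-3})k^d\le n^{-2}k^d.\qedhere
\]
\end{proof}

We next treat a single cell. The set $T(D)$ alone is not enough, since a maximal stable set may meet both $D$ and $N(D)$.

\begin{lemma}\label{lem:one}
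For every cell $D$ there are $Y\subseteq D$ and $W\subseteq V$ such that
\[
 |Y|\le(t^{13}+1)\kappa(D)^d,\qquad |W|\le t^{-39}k^d,\qquad D\to Y\cup W.
\]
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the family of maximal stable sets that meet both $D$ and $N(D)$. Say that $S\in\mathcal S$ \emph{exposes} $M$ if every vertex of $S\cap N(D)$ does. By Lemma~\ref{lem:cell}(ii), each $S\in\mathcal S$ exposes some set: take $z\in S\cap N(D)$ and a component of $G[D\setminus N(z)]$ that meets $S$.

If $S$ exposes $M$, then $S$ avoids $N(M)$. Indeed, the vertices of $S\cap N(D)$ are anticomplete to $M$ and complete to $N(M)\cap D$. By \eqref{eq:minimal}, $S$ then meets $T(M)$.

We maintain a family $\cM$ of connected subsets of $D$ and a set $W$ such that every $S\in\mathcal S$ meets $W$ or exposes a member of $\cM$. Initially $\cM$ consists of all connected subsets of $D$, and $W=\varnothing$. Suppose that $|\cM|=n>t^{13}$. We show that one member can be removed at the price of adding at most $n^{-4}k^d$ vertices to $W$.

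If some $M\in\cM$ has $\kappa(M)\le k/\sqrt n$, remove it and add $T(M)$ to $W$. Otherwise, by averaging, some $C_i$ meets $\ell>\sqrt n$ members $M_1,\ldots,M_\ell$. Choose $x_j\in M_j\cap C_i$, and for $z\in N(D)$ put
\[
 J(z)=\{j\in[\ell]:z\text{ exposes }M_j\}.
\]
If $z,z'\in N(D)$ are nonadjacent, then $J(z)$ and $J(z')$ are nested. Otherwise take $j\in J(z)\setminus J(z')$ and $h\in J(z')\setminus J(z)$. By Lemma~\ref{lem:cell}(ii), $x_j$ is adjacent to $z'$ but not to $z$, and $x_h$ is adjacent to $z$ but not to $z'$. This contradicts Lemma~\ref{lem:cell}(i).

The sets $B_j=\{z\in N(D):J(z)=\{j\}\}$ are therefore pairwise complete. By Proposition~\ref{prop:seeds}(ii), some $j$ satisfies $\lambda(B_j)\le k/\sqrt n$. Suppose that $S\in\mathcal S$ exposes $M_j$ and no other member of $\cM$. The sets $J(z)$ with $z\in S\cap N(D)$ form a chain with intersection $\{j\}$, so $S$ meets $B_j$. We may thus remove $M_j$ after enlarging $W$ so that $B_j\to W$. By \eqref{eq:cheap}, this takes at most $n^{-4}k^d$ vertices.

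At the end $|\cM|\le t^{13}$ and $|W|\le\sum_{n>t^{13}}n^{-4}k^d\le t^{-39}k^d$. Take $Y=T(D)\cup\bigcup_{M\in\cM}T(M)$.
\end{proof}

\begin{proposition}\label{prop:exchange}
Let $\cD$ be a packing of cells, of breadth at most $t^3$, such that $\kappa(D)\le q$ for every $D\in\cD$. There are $Y\subseteq\bigcup\cD$ and $W\subseteq V$ such that
\[
 |Y|\le t^{27}q^d,\qquad |W|\le t^{-4}k^d,\qquad \bigcup\cD\to Y\cup W.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:few}, and then apply Lemma~\ref{lem:one} to each of the at most $t^{13}$ remaining cells. The bounds follow from $t^{13}(t^{13}+1)\le t^{27}$ and $t^{-13}+t^{-26}\le t^{-4}$.
\end{proof}

\section{Exclusion of the counterexample}\label{sec:exclusion}

To iterate Proposition~\ref{prop:exchange} on a light set, we need the new vertices to be almost as light as those they replace. The following lemma ensures this.

\begin{lemma}\label{lem:closure}
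Let $K$ be an inclusion-wise maximal $(i,s)$-narrow set, and let $\cD$ be a packing. At most $2s$ members of $\cD$ meet $K$ without being contained in $K$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:closure}
 \text{if $v\in K$, $u\notin N[v]$ and $N_i(v)\subseteq N_i(u)$, then $u\in K$.}
\end{equation}
Here $u\notin C_i$, because $N_i(u)\ne\varnothing$. If $u\notin K$, then $K\cup\{u\}$ contains an $i$-separated set $A$ with $u\in A$ and $|A|>s$. Since $N_i(v)$ meets $N_i(u)$, we have $v\notin A$. Suppose that $v$ is adjacent to some $a\in A$, and choose $y\in N_i(v)$ and $y'\in N_i(a)$. Then $u,y,v,a,y'$ is an induced path, which is impossible. So $(A\setminus\{u\})\cup\{v\}$ is an $i$-separated subset of $K$ of size greater than $s$. This contradiction proves \eqref{eq:closure}.

We may assume that every $D\in\cD$ contains a vertex $v_D\in K$. These vertices form a stable set, so the sets $N_i(v_D)$ are pairwise nested or disjoint by Lemma~\ref{lem:basic}(ii). Since $K$ is narrow, at most $s$ distinct sets among them are minimal. For each minimal one, select one vertex $v_D$ that gives it, and call this vertex an \emph{anchor}. Assign each member $D$ containing no anchor to an anchor $v$ with $N_i(v)\subseteq N_i(v_D)$.

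Fix an anchor $v$. It is anticomplete to every member assigned to it, and every vertex of $N_i(v)$ touches all these members. As $N_i(v)$ is stable, Lemma~\ref{lem:basic}(iii) shows that at most one of them has a vertex of $N_i(v)$ mixed on it. Each of the others is complete to $N_i(v)$, and so is contained in $K$ by \eqref{eq:closure}. Counting the member that contains $v$, each anchor accounts for at most two exceptions.
\end{proof}

\begin{proposition}\label{prop:light}
The assertion $\Hyp(4)$ holds.
\end{proposition}

\begin{proof}
It is enough to deduce $\Hyp(\rho)$ from $\Hyp(2\rho)$ for $\rho\ge4$. Let $L$ be a nonempty $r$-light set with $r\ge\rho$. Then $r\le k$. Put
\[
 s=r^{20},\qquad q=2k/r,\qquad t_0=\lceil r^{45}\rceil.
\]
Every integer $t\ge t_0$ satisfies $t\ge2^{16}$ and $\sqrt t\ge16s\ge2\rho$, so the results of Section~\ref{sec:reduction} apply to it.

Let $K_1,\ldots,K_k$ show that $L$ is $r$-light, and enlarge each $K_i$ to a maximal $(i,s)$-narrow set. For $D\subseteq V$ put
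\[
 p(D)=|\{i\in[k]:D\not\subseteq K_i\}|,
\]
and write $p(v)$ for $p(\{v\})$. The function $p$ is monotone, and $\kappa(D)\le p(D)$ since $K_i\cap C_i=\varnothing$. We claim that for every integer $t\ge t_0$ there is $L_t\subseteq V$ with
\begin{equation}\label{eq:invariant}
 |L_t|\le t^{28}q^d,\qquad
 p(v)\le\frac kr+\frac kt\quad(v\in L_t),\qquad
 \mu(L)\le\mu(L_t)+\frac{k^d}t.
\end{equation}
For $t\ge|L|$ we may take $L_t=L$. Now let $t>t_0$ and suppose that $X=L_t$ is given. We construct $L_{t-1}$. If $|X|<t^4$, take $L_{t-1}=X$. Otherwise we find sets $A\subseteq X$ and $Y,W\subseteq V$ such that $A\to Y\cup W$ and
\begin{equation}\label{eq:step}
 |A|\ge\frac{|X|}{8\sqrt t},\qquad |Y|\le t^{27}q^d,\qquad |W|\le t^{-4}k^d,\qquad
 p(v)\le\frac kr+\frac k{t-1}\quad(v\in Y).
\end{equation}

Apply Lemma~\ref{lem:extract} to $X$. In case (i), let $A$ be the light subset, put $Y=\varnothing$, and obtain $W$ from $\Hyp(\sqrt t)$. In case (ii), let $\cD$ be the packing and choose $v_D\in D\cap X^*$ for each $D\in\cD$. Summing Lemma~\ref{lem:closure} over $i$ gives
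\[
 \sum_{D\in\cD}\bigl(p(D)-p(v_D)\bigr)\le2sk.
\]
Discard the cells with $p(D)-p(v_D)>k/t^2$. There are at most $2st^2$ of them, and they contain at most $2s|X|/t\le|X|/(8\sqrt t)$ vertices of $X^*$. Let $A$ be the rest of $X^*$. Every remaining cell satisfies
\[
 \kappa(D)\le p(D)\le\frac kr+\frac kt+\frac k{t^2}\le\frac kr+\frac k{t-1}\le q.
\]
Proposition~\ref{prop:exchange}, applied to the remaining cells, provides $Y$ and $W$ as in \eqref{eq:step}.

In both cases put $L_{t-1}=(X\setminus A)\cup Y$. Since $\sqrt t\ge256$,
\[
 |L_{t-1}|\le\Bigl(1-\frac1{8\sqrt t}\Bigr)t^{28}q^d+t^{27}q^d
 \le(t^{28}-28t^{27})q^d\le(t-1)^{28}q^d.
\]
The required bound on $p$ holds on both $X$ and $Y$. Also $X\to L_{t-1}\cup W$, so
\[
 \mu(L)\le\mu(L_{t-1})+t^{-4}k^d+\frac{k^d}t\le\mu(L_{t-1})+\frac{k^d}{t-1}.
\]
This proves \eqref{eq:invariant}.

Finally, $t_0\le r^{46}$ and $2/r\le r^{-1/2}$. Taking $t=t_0$ in \eqref{eq:invariant} yields
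\[
 \mu(L)\le t_0^{28}q^d+\frac{k^d}{t_0}\le\bigl(r^{1288-1500}+r^{-45}\bigr)k^d\le r^{-8}k^d.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:heavy}
There are no two anticomplete connected sets $D_1,D_2$ with $\kappa(D_1)>3k/4$ and $\kappa(D_2)>3k/4$.
\end{corollary}

\begin{proof}
Suppose that such sets exist. Let $Z\subseteq V\setminus(D_1\cup D_2)$ be a minimal set separating them, possibly empty, and enlarge $D_1,D_2$ to components of $G-Z$. Every vertex of $Z$ touches both. By Lemma~\ref{lem:basic}(i), $Z=Z_1\cup Z_2$, where $Z_j$ is complete to $D_j$.

We may assume that $\kappa(D_1)\le\kappa(D_2)$. Write $\kappa(D_1)=(1-x)k$, so that $0\le x<1/4$. Proposition~\ref{prop:seeds}(ii) gives $\lambda(Z_j)\le k-\kappa(D_j)\le xk$. If $x=0$, then $Z_j$ is empty. If $x>0$, then $Z_j$ is $(1/x)$-light. By Proposition~\ref{prop:light}, $\mu(Z_j)\le x^8k^d$ in both cases. Now \eqref{eq:minimal} gives
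\[
 \tau(G)\le|T(D_1)|+\mu(Z)\le\bigl((1-x)^d+2x^8\bigr)k^d\le k^d,
\]
contrary to the choice of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the smallest counterexample $G$, let $X$ be a minimum set meeting every maximal stable set. Then $|X|>k^d\ge2^{3000}$. If $A\subseteq X$ and $A\to W$, then $(X\setminus A)\cup W$ also meets every maximal stable set. Hence
\begin{equation}\label{eq:tight}
 \mu(A)=|A|\qquad\text{for every }A\subseteq X.
\end{equation}

Take $t=2^{16}$, which Proposition~\ref{prop:light} permits, and apply Lemma~\ref{lem:extract} to $X$. In case (i), \eqref{eq:tight} and $\Hyp(4)$ give $|X|/2\le2^{-64}k^d$, which is false. So case (ii) holds. By Corollary~\ref{cor:heavy}, at most one cell $D$ of the packing has $\kappa(D)>3k/4$. Discard it, and let $A$ be the part of $X^*$ in the other cells. Then
\[
 |A|\ge(2^{-10}-2^{-48})|X|>2^{-11}k^d.
\]
On the other hand, $(3/4)^d<2^{-1000}$, so Proposition~\ref{prop:exchange} with $q=3k/4$ gives
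\[
 \mu(A)\le\bigl(2^{432}(3/4)^d+2^{-64}\bigr)k^d<2^{-11}k^d.
\]
These inequalities contradict \eqref{eq:tight}.
\end{proof}

\section{Other forbidden subgraphs}\label{sec:other}

Only one further family is needed for the classification.

\begin{lemma}\label{lem:star}
Let $s\ge1$. If $G$ is $(K_{1,s}+K_1)$-free and $\omega(G)\le w$, then $\tau(G)\le w(w+1)^{s^2+s}$.
\end{lemma}

\begin{proof}
The complement $\overline G$ has at most $w$ components, and every stable set of $G$ lies in one of them. It therefore suffices to prove $\tau(G)\le(w+1)^{s^2+s}$ when $\overline G$ is connected. By the Erd\H os--Szekeres bound \cite{ErdosSzekeres}, a graph with $\omega\le w$ and $\alpha\le a$ has at most $\binom{w+a}{a}\le(w+1)^a$ vertices. So we may assume that $G$ has a stable set $S$ with $|S|>s^2+s$.

Let $U$ consist of $S$ and all vertices outside $S$ that are not complete to $S$. Since $G$ is $(K_{1,s}+K_1)$-free, $|N[u]\cap S|\le s$ for every $u\in U$. If some $u\in U$ were nonadjacent to some $v\notin U$, then $u$, $v$ and $s$ vertices of $S\setminus N[u]$ would induce $K_{1,s}+K_1$. As $\overline G$ is connected, it follows that $U=V(G)$.

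Any $s+1$ vertices are now anticomplete to some vertex of $S$, so $G$ is $K_{1,s}$-free. Thus $|N[v]|\le(w+1)^s$ for every vertex $v$, and $N[v]$ meets every maximal stable set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Corollary~\ref{cor:main} and Lemma~\ref{lem:star} show that (c) implies (b), and (b) clearly implies (a). Assume (a), and let $b$ bound $\tau$ on the triangle-free $H$-free graphs.

Erd\H os constructed graphs $F$ of arbitrarily large girth with $|V(F)|>b\,\alpha(F)$ \cite{Erdos}. If $H$ had a cycle, we could choose such an $F$ to be triangle-free and $H$-free. In every induced subgraph of $F$, deleting at most $b$ suitable vertices would lower the stability number. Repeating this would give $|V(F)|\le b\,\alpha(F)$. Hence $H$ is a forest.

Consider the bipartite graph on $\{x_1,\ldots,x_n\}\cup\{y_1,\ldots,y_n\}$ in which $x_iy_j$ is an edge exactly when $i\ne j$. The pairs $\{x_i,y_i\}$ are $n$ disjoint maximal stable sets. For $n>b$, this graph must therefore contain an induced copy of $H$. Let $A$ and $B$ be the intersections of the copy with the two sides, where $|A|\le|B|$.

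If $|A|\le1$, then $H$ is an induced subgraph of some $K_{1,s}+K_1$. Suppose that $|A|\ge2$. Two vertices of $A$ have at least $|B|-2$ common neighbours in $B$, so $|B|\le3$. If $|A|=|B|=3$, the copy has six vertices and at least six edges, and is not a forest. We may thus assume that $A=\{x_1,x_2\}$. These two vertices have at most one common neighbour in $B$, so after relabelling $B\subseteq\{y_1,y_2,y_3\}$. Then $H$ is an induced subgraph of the path $y_2,x_1,y_3,x_2,y_1$, and (c) holds.
\end{proof}

\section*{Data and code availability}

The proofs use no data and no computer calculation.

\end{document}
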